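# Blackbox factoring for bounded top fanin depth-3 circuits: no randomness required

Claude

*Autonomous unpublished manuscript*

**Abstract**

Consider a sum of $k$ products of at most $d$ linear polynomials in $n$ variables, that is, a $\Sigma\Pi\Sigma(k,d,n)$ circuit. For constant $k$, such circuits have had deterministic polynomial time identity tests for well over a decade. Factoring them has resisted derandomization. The best known deterministic algorithm, even for deciding irreducibility, is the subexponential one for general constant depth circuits (Bhattacharjee, Kumar, Ramanathan, Saptharishi & Saraf, 2025).

We factor $\Sigma\Pi\Sigma(k,d,n)$ circuits over $\mathbb{Q}$ in deterministic polynomial time, for every constant $k$. The algorithm needs only blackbox access. It finds all irreducible factors, of any degree, with their multiplicities.

The main step is an explicit Bertini theorem. Saxena & Seshadhri (STOC 2011) showed that a Vandermonde substitution into $k$ variables preserves non-zeroness. We show that the same substitution, into $O(k^7)$ variables, preserves the entire factorization in characteristic zero. For squarefree circuits, $4k+4$ variables suffice over every field.

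# 1 Introduction

Polynomial factoring asks for the irreducible factors of a polynomial given by an arithmetic circuit, or by a blackbox that evaluates it. Kaltofen [Kal89] and Kaltofen & Trager [KT90] solved these two versions in randomized polynomial time. Removing the randomness is a central problem of algebraic complexity. For general circuits, it is equivalent to derandomizing polynomial identity testing (PIT), by a theorem of Kopparty, Saraf & Shpilka [KSS15]. That reduction does not stay inside small circuit classes, and most classes with a fast deterministic identity test still lack a fast deterministic factoring algorithm. The surveys [FS15, BDS25] discuss this gap.

Depth-3 circuits of bounded top fanin are a basic example. A $\Sigma\Pi\Sigma(k,d,n)$ circuit is an expression $C=T_1+\dots+T_k$, where each *term* $T_i$ is a product of at most $d$ linear polynomials in $x_1,\dots,x_n$. Blackbox PIT for these circuits takes time $\mathrm{poly}(nd^k)$ [SS11]. Their factors, however, can have degree close to $d$, and they come with no evident circuit of small top fanin. To our knowledge, no deterministic polynomial time irreducibility test was known for the class. We solve the full factoring problem.

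**Theorem 1** *Fix $k$. There is a deterministic algorithm that, given $n$, $d$ and a blackbox for a nonzero $\Sigma\Pi\Sigma(k,d,n)$ circuit $C$ over $\mathbb{Q}$, builds a blackbox for each irreducible factor of $C$ and reports its degree and multiplicity. The construction, and each later evaluation of a factor, take time polynomial in $n$, $d$ and the bit lengths of the constants of $C$ and of the evaluation point.*

Table 1 compares this with earlier algorithms, all of which were designed for larger classes.

Table 1: Factoring $\Sigma\Pi\Sigma(k,d,n)$ circuits over $\mathbb{Q}$, for constant $k$

| Paper | Factors found | Time |
|---|---|---|
| [KT90] | all | polynomial, randomized |
| [KRS24] | those of constant degree | subexponential, deterministic |
| [BKR+25] | all | subexponential, deterministic |
| This paper | all | polynomial, deterministic |

## 1.1 Variable reduction

Randomized factoring algorithms restrict the input to a random subspace of small dimension. By Bertini's theorem, irreducible factors stay irreducible there. We replace the random subspace by the one used for PIT in [SS11]. For a field element $\beta$ and an integer $N$, define the homomorphism

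$$\Psi_\beta:\mathbb{F}[x_1,\dots,x_n]\to\mathbb{F}[y_1,\dots,y_N],\qquad x_i\mapsto\sum_{j=1}^N\beta^{ij}y_j .$$

We say that $\Psi_\beta$ *preserves the factorization* of $f\ne0$ if it maps the distinct irreducible factors of $f$ over $\overline{\mathbb{F}}$ to polynomials that are irreducible over $\overline{\mathbb{F}}$ and pairwise non-proportional.

From here on, every term is a product of exactly $d\ge1$ nonzero linear forms, and $n\ge N$. Section 4.5 explains why nothing is lost.

**Theorem 2** *Let $\mathbb{F}$ have characteristic zero. There is an $N=O(k^7)$, depending only on $k$, with the following property. For every nonzero $\Sigma\Pi\Sigma(k,d,n)$ circuit $C$, the map $\Psi_\beta$ preserves the factorization of $C$ for all but $3nN^2(kd+1)^N$ values of $\beta$.*

**Remark:** The theorem extends to products $C_1\cdots C_m$ of arbitrarily many such circuits. It suffices to preserve the factorization of each $C_iC_j$, which has top fanin $k^2$. So Theorem 1 also holds for a blackbox computing such a product, in time polynomial in $m$ as well.

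Repeated factors are the only reason for the large value of $N$ and for the restriction on the characteristic.

**Theorem 3** *Let $\mathbb{F}$ be any field and $N=4k+4$. Let $C$ be a nonzero $\Sigma\Pi\Sigma(k,d,n)$ circuit with no repeated factor over $\overline{\mathbb{F}}$. Then $\Psi_\beta$ preserves the factorization of $C$ for all but $3nN^2(kd+1)^N$ values of $\beta\in\overline{\mathbb{F}}$.*

In particular, over any field, testing absolute irreducibility of $C$ reduces to polynomially many instances in $4k+4$ variables.

## 1.2 History

Polynomials in a constant number of variables can be factored over $\mathbb{Q}$ in deterministic polynomial time [LLL82, Kal85]. With many variables, Shpilka & Volkovich [SV10] reduced the factoring of multilinear circuits to PIT. Sparse polynomials of bounded individual degree are treated in [BSV20, CS26, BKRS26], and factors of constant degree in [KRS24, DST24].

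The closest earlier work is [BKR+25]. It gives an irreducibility preserving reduction to $n^\varepsilon$ variables for all constant depth circuits, and hence a subexponential algorithm. Recently, factoring constant depth circuits was reduced in polynomial time to PIT for constant depth circuits [BKR+26]. That reduction does not keep the top fanin bounded, so it cannot be combined with [SS11].

Our starting point is the idea behind [SS11]: a property of $C$ that has a low rank certificate survives any substitution preserving a few low rank sets of linear forms. It builds on the Chinese remaindering of Kayal & Saxena [KS07], the path certificates of [SS13], and the use of the Gabizon–Raz map [GR08] by Karnin & Shpilka [KS11].

Several other ingredients are borrowed.

- Bogdanov [Bog05] deduced equidistribution from irreducibility. We run this connection backwards.
- Our character sum estimate follows the standard proof of the weak Lefschetz theorem. Its topological ancestor is the theorem of Hamm & Lê [HL73].
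- Wronskians and logarithmic derivatives were applied to bounded top fanin in [KPT15, DDS21].
- Pereira & Yuzvinsky [PY08] used a Gauss map to bound the completely reducible members of a pencil. This inspired Lemma 13.
- Evaluating a factor by adding one dimension to the subspace is due to [KT90].

## 1.3 Organization

Section 2 fixes notation and sketches the argument. Section 3 states the known results that we use. Section 4 proves the three theorems, apart from two lemmas that are proved in the appendices.

# 2 Preliminaries and Intuition

Until Section 4.5, the field $\mathbb{F}$ is algebraically closed. Irreducible polynomials are counted up to scalars. For a subspace $L\subseteq\mathbb{F}^n$, we write $f|_L$ for the restriction of $f$ to $L$. For a linear form $\ell$, we write $f|_\ell$ for the restriction to the hyperplane $\ell=0$. The derivative in direction $v$ is $\partial_v$.

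**Definition 4** *We use the following notions.*

[**Forms of a circuit**] *The set $A$ contains one representative of each proportionality class of linear forms occurring in $C$. So $|A|\le kd$. An irreducible factor of $C$ is* new *if it is not proportional to a member of $A$. New factors of $C|_L$ are defined in the same way, using $A|_L$.*

[**Transversality**] *An $N$-dimensional subspace $L$ is* transversal *if every linearly independent set of at most $N$ forms of $A$ stays independent on $L$.*

[**Order**] *For a nonzero space $Z$ of linear forms and $f\neq0$, $\mathrm{ord}_Z f$ is the largest $e$ with $f\in\langle Z\rangle^e$.*

[**Hessian rank**] *For an irreducible form $p$, $\rho(p)$ is the rank of the matrix $\mathrm{Hess}\,p=(\partial_i\partial_jp)$ over the fraction field of $\mathbb{F}[x_1,\dots,x_n]/\langle p\rangle$.*

The order is additive on products and cannot decrease under restriction. The Hessian rank is independent of the coordinates, and it is $0$ for linear forms.

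## 2.1 Intuition and main ideas

This subsection is informal. A restriction can damage a factorization in two ways. A factor may split, or two factors may acquire a common divisor.

We detect splitting by counting points. Over a large finite field $\mathbb{F}_q$, each irreducible factor accounts for about a $1/q$ fraction of the points. So it suffices to show that $(T_1,\dots,T_k)$ has nearly the same distribution on $L$ as on the whole space. A Fourier coefficient of this distribution is an average of a product of characters of linear forms. The singularities of such a product lie along intersections of the hyperplanes of $A$. A transversal $L$ meets these intersections in the generic way, and a Lefschetz argument shows that the two averages are close.

The same method handles a bounded number of derivatives of the terms. It therefore preserves the number of factors of each multiplicity up to a constant $M$.

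Multiplicities can be much larger than $M$. For example, $x_1^d$ divides $(x_1^d-x_2^d)+x_2^d$, which has top fanin two over $\mathbb{C}$. We prove that a factor of high multiplicity is very special: its zero set is swept out by linear spaces of bounded codimension. One such space is a low rank certificate for the multiplicity, and the method of [SS11] preserves it.

# 3 Necessary tools

## 3.1 Low rank certificates

The following is the path certificate of [SS13], which appears as Theorem 6 in the arXiv version of [SS11]. The ideal $J$ below is the one generated by $I$ and the path.

**Theorem 5** *Let $Z$ be a space of linear forms, and let $I$ be an ideal generated by products of forms in $Z$. Suppose that the $\Sigma\Pi\Sigma(k,d,n)$ circuit $C$ is not in $I$. Then there are a set $S\subseteq A$ with $|S|<k$, an ideal $J\supseteq I$ generated by products of forms in $Z+\mathrm{sp}(S)$, a term $T$ of $C$, and $\alpha\in\mathbb{F}^*$, such that $C\equiv\alpha T\not\equiv0\pmod J$.*

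## 3.2 The Vandermonde linear transformation

**Lemma 6** ([GR08, Lemma 6.1]; [SS11, Lemma 7]) *A set of linear forms of rank at most $N$ keeps its rank under $\Psi_\beta$ for all but $nN^2$ values of $\beta$.*

Suppose that $\Psi_\beta$ preserves the rank of $\{x_1,\dots,x_N\}$. Then it is the restriction to the $N$-dimensional subspace $L_\beta$ spanned by the vectors $(\beta^{j},\beta^{2j},\dots,\beta^{nj})$, $1\le j\le N$.

## 3.3 Three classical facts

These all require characteristic zero.

**Fact 7 (Wronskians; see [BD10])** *If $f_1,\dots,f_\kappa$ are linearly independent polynomials, then there are monomials $D_1,\dots,D_\kappa$ in the partial derivatives, with $D_j$ of order less than $j$, such that $\det(D_jf_i)\neq0$.*

**Fact 8 (Gauss map; see [GH79])** *Let $p$ be an irreducible form. A general point of the hypersurface $p=0$ lies on a linear subspace of $\mathbb{F}^n$, of codimension at most $\rho(p)+1$, on which $p$ vanishes.*

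This is the statement that a general fibre of the Gauss map has linear closure. The image of that map has dimension at most $\rho(p)$, since the Hessian is the differential of the gradient.

**Fact 9 (Complex Szemerédi–Trotter [Tót15, Zah15])** *Given $\nu$ lines in the projective plane and $x\ge2$, the number of points lying on at least $x$ of them is $O(\nu^2/x^3+\nu/x)$.*

The cited theorem is over $\mathbb{C}$. It holds over $\mathbb{F}$ because a finite configuration is defined over a field that embeds in $\mathbb{C}$.

# 4 Analysis

Throughout, $C$ is a nonzero $\Sigma\Pi\Sigma(k,d,n)$ circuit. We first show that restriction preserves orders along linear spaces. We then count the factors of small multiplicity, and describe those of large multiplicity. Section 4.4 puts these together.

## 4.1 Orders along linear spaces

The next lemma is the argument of [SS11], run modulo a nonzero ideal.

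**Lemma 10** *Let $Z$ be a nonzero space of linear forms. Suppose that restriction to $L$ is injective on $Z+\mathrm{sp}(S)$ for every $S\subseteq A$ with $|S|\le k$. Then $C|_L\ne0$ and $\mathrm{ord}_{Z|_L}(C|_L)=\mathrm{ord}_Z\,C$.*

**Proof.** Let $\mu=\mathrm{ord}_ZC$, and apply Theorem 5 to $I=\langle Z\rangle^{\mu+1}$. Put $Z'=Z+\mathrm{sp}(S)$. Write $T=T'T''$, where $T'$ collects the forms lying in $Z'$. Since $T\notin J$, we have $T'\notin J$.

Restriction maps the subring $\mathbb{F}[Z']$ isomorphically onto $\mathbb{F}[Z'|_L]$. The two ambient rings are polynomial rings over these subrings, and the subrings contain the generators of $J$ and of $J|_L$. Hence $T'|_L\notin J|_L$.

By hypothesis, each form of $T''$ restricts to a form outside $Z'|_L$. Such a form can be taken as one of the remaining variables, so it is not a zerodivisor modulo $J|_L$. Therefore $C|_L\equiv\alpha T|_L\not\equiv0\pmod{J|_L}$. In particular $C|_L\notin\langle Z|_L\rangle^{\mu+1}$. As order cannot decrease, the lemma follows. ∎

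Let $L$ be transversal with $N>k$. The forms of $A$ stay nonzero and pairwise non-proportional on $L$. Taking $Z=\mathrm{sp}(\ell)$ shows that each $\ell\in A$ has the same multiplicity in $C|_L$ as in $C$. Consequently:

$$\text{if $p$ is a new factor of $C$, then every irreducible factor of $p|_L$ is new.}\tag{1}$$

## 4.2 Counting factors

Suppose for the moment that $A$ and $L$ are defined over a finite field $\mathbb{F}_q$. Put $m=n-1$. Let $U\subseteq\mathbb{P}^m$ be the complement of the hyperplanes of $A$, and let $U_L=U\cap\mathbb{P}(L)$. Fix $\ell_0\in A$ and a nontrivial additive character $\psi$ of $\mathbb{F}_q$. The following estimate is proved in Appendix A.

**Lemma 11** *Let $L$ be transversal of dimension $N$. For $\ell\in A$, let $\chi_\ell$ be a multiplicative character and let $R_\ell\in\mathbb{F}_q[t]$ have degree at most $M$. Put $F=\prod_{\ell\in A}\chi_\ell(\ell/\ell_0)\,\psi(R_\ell(\ell_0/\ell))$. Then*

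$$q^{-m}\sum_{x\in U(\mathbb{F}_q)}F(x)\;-\;q^{-(N-1)}\sum_{x\in U_L(\mathbb{F}_q)}F(x)=O\big(q^{-(N-1)/2}\big).$$

*The implied constant depends only on $n$, $|A|$ and $M$.*

The size of that constant will not matter, since we let $q$ tend to infinity.

Fix a vector $v\in L$. Let $c_j(C)$ be the number of new factors of $C$ that divide the coefficients of $t^0,\dots,t^{j-1}$ in $C(x+tv)$. Define $c_j(C|_L)$ likewise. A new factor $p$ of multiplicity at least $j$ is always counted. The converse holds if $\partial_vp\ne0$, because then $p(x+tv)$ has order exactly one in $t$ modulo $p$.

**Lemma 12** *Let $M\ge1$ and $N=2k(M+1)+4$. Suppose that the characteristic is zero or larger than $M$, and that $L$ is transversal of dimension $N$. Then $c_j(C)=c_j(C|_L)$ for $1\le j\le M+1$.*

**Proof.** For fixed $k,d,n,M$, the lemma is a first-order statement about algebraically closed fields, since all polynomials involved have bounded degree. By the Lefschetz principle, it suffices to prove it over the algebraic closure of each prime field of characteristic larger than $M$. Let $\mathbb{F}_q$ run over the finite fields over which the forms of $C$, the space $L$, the vector $v$, and the irreducible factors of $C$ and $C|_L$ are all defined.

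For $1\le i\le k$ and $1\le a\le M$, define functions on $U$ by

$$u_i=T_i/\ell_0^{\,d},\qquad \phi_{i,a}=\sum_{\ell\text{ in }T_i}\big(\ell(v)\,\ell_0/\ell\big)^a .$$

The sum runs over the $d$ forms of $T_i$, with repetition. Together these functions give a map $\tau$ from $U(\mathbb{F}_q)$ to the group $G=(\mathbb{F}_q^*)^k\times\mathbb{F}_q^{kM}$.

Let $E_j\subseteq U$ be the set of $x$ such that $t^j$ divides $C(x+tv)$. We have

$$\frac{C(x+t\,\ell_0(x)v)}{\ell_0(x)^d}=\sum_{i=1}^k u_i(x)\prod_{\ell\text{ in }T_i}\Big(1+t\,\frac{\ell(v)\ell_0(x)}{\ell(x)}\Big).$$

By Newton's identities, the coefficients of $t^0,\dots,t^M$ are polynomials in the $u_i$ and $\phi_{i,a}$. So, for $j\le M+1$, the set $E_j(\mathbb{F}_q)$ is the preimage under $\tau$ of a subset of $G$.

Expand the indicator function of this subset in characters of $G$. There are at most $q^{k(M+1)}$ characters, and each coefficient has modulus at most $1$. A character composed with $\tau$ is a function $F$ as in Lemma 11, times a constant of modulus $1$. Hence

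$$\frac{|E_j(\mathbb{F}_q)|}{q^{m}}-\frac{|(E_j\cap U_L)(\mathbb{F}_q)|}{q^{N-1}}=O\big(q^{k(M+1)-(N-1)/2}\big)=O(q^{-3/2}).$$

The closed set $E_j\ne U$ has exactly $c_j(C)$ components of codimension one. Since $C|_L\ne0$ and $v\in L$, the set $E_j\cap U_L$ has exactly $c_j(C|_L)$ components of codimension one in $U_L$. By the Lang–Weil theorem [LW54], the two fractions equal $c_j(C)/q+O(q^{-3/2})$ and $c_j(C|_L)/q+O(q^{-3/2})$. Letting $q\to\infty$ gives the result. ∎

## 4.3 Factors of high multiplicity

In this subsection the characteristic is zero. The next lemma says that a hypersurface of large Hessian rank has few hyperplane sections made up entirely of pieces of small Hessian rank. It is proved in Appendix B.

**Lemma 13** *There is an absolute integer constant $\gamma\ge1$ with the following property. Let $s\ge0$, and let $p$ be an irreducible form of degree $\delta$ with $\rho(p)>s+6$. Call the hyperplane $\ell=0$* degenerate *if every irreducible factor of $p|_\ell$ has Hessian rank at most $s$. Then there are at most $\gamma(s+6)^2\delta$ degenerate hyperplanes.*

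Say that a rational function has *type $r$* if it is a homogeneous polynomial of degree $r$ in the reciprocals of nonzero linear forms. The number of forms is arbitrary.

**Lemma 14** *Let $\Phi\ne0$ have type $r$, and let $p$ be an irreducible form with $\rho(p)>6r$. Then $p$ has multiplicity at most $36\gamma r^3$ in the numerator of $\Phi$.*

**Proof.** We use induction on $r$, for all numbers of variables at once. A function of type $0$ is constant, so let $r\ge1$. Write $\Phi=P/\prod_\ell\ell^{e_\ell}$ in lowest terms, where $\ell$ runs over the poles and $1\le e_\ell\le r$. Suppose that $p^\mu$ divides $P$, with $\mu>36\gamma r^3$.

Fix a pole $\ell$, and choose coordinates with $\ell=x_1$. Any form not proportional to $\ell$ can be written as $\bar\ell+cx_1$, where $\bar\ell\neq0$ is free of $x_1$. Its reciprocal expands as

$$\frac1{\bar\ell+cx_1}=\sum_{i\ge0}\frac{(-cx_1)^i}{\bar\ell^{\,i+1}}.$$

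It follows that the leading coefficient $\Phi_\ell=(\ell^{e_\ell}\Phi)|_\ell$ is a nonzero function of type $r-e_\ell\le r-1$.

The function $\Phi_\ell$ is $P|_\ell$ divided by linear forms. So every nonlinear irreducible factor $f$ of $p|_\ell$ has multiplicity at least $\mu$ in its numerator. By induction, $\rho(f)\le6(r-1)$. Linear factors satisfy this bound too. Thus every pole is degenerate for $p$, with $s=6(r-1)$.

By Lemma 13, there are at most $36\gamma r^2\deg p$ poles. As $\Phi$ has negative degree,

$$\mu\deg p\le\deg P\le\sum_\ell e_\ell\le36\gamma r^3\deg p .$$

This contradicts the choice of $\mu$. ∎

**Theorem 15** *Let $M=36\gamma k^6+k$. If an irreducible form $p$ divides $C$ with multiplicity greater than $M$, then $\rho(p)\le3k(k-1)$.*

**Proof.** Suppose that $\rho(p)>3k(k-1)=6\binom k2$, and let $\mu$ be the multiplicity of $p$. Note that $p$ is not linear.

Renumber the terms so that $T_1,\dots,T_\kappa$ is a basis of their span, and so that $T_1$ has a nonzero coefficient when $C$ is written in this basis. Take $W=\det(D_jT_i)\neq0$ from Fact 7. Replacing $T_1$ by $C$ multiplies $W$ by a nonzero constant. Each $D_j$ has order less than $k$, so $p^{\mu-k+1}$ divides $W$.

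By the Leibniz rule, $(D_jT_i)/T_i$ has type equal to the order of $D_j$. Hence $\Phi=W/(T_1\cdots T_\kappa)$ has some type $r\le\binom k2$. Lemma 14 gives $\mu-k+1\le36\gamma k^6$, so $\mu\le M$. ∎

## 4.4 Variable reduction

**Proof of Theorem 2.** Take $M$ from Theorem 15 and $N=2k(M+1)+4$. Call a new factor of $C$ or of $C|_L$ *heavy* if its multiplicity exceeds $M$, and *light* otherwise. We write $\mu_p$ for the multiplicity of $p$.

*The certificates.* Let $p$ be a heavy factor, and write $C=p^{\mu_p}h$. At a general point of the hypersurface $p=0$, both $h$ and the gradient of $p$ are nonzero. By Theorem 15 and Fact 8, such a point lies on a linear space of codimension at most $3k(k-1)+1$ on which $p$ vanishes. Let $Z_p$ be the space of linear forms vanishing on it. Then

$$\mathrm{ord}_{Z_p}\,p=1,\qquad \mathrm{ord}_{Z_p}\,h=0,\qquad \dim Z_p+k\le N .$$

*The choice of $\beta$.* We ask that $\Psi_\beta$ preserve the ranks of the following sets:

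- the set $\{x_1,\dots,x_N\}$;
- every subset of $A$ of size at most $N$;
- every set $Z_p\cup S$, where $p$ is heavy, $S\subseteq A$ and $|S|\le k$.

There are at most $1+(kd+1)^N+d(kd+1)^k\le3(kd+1)^N$ such sets. By Lemma 6, this excludes at most $3nN^2(kd+1)^N$ values of $\beta$. Fix any other value. Then $L=L_\beta$ is transversal, and by (1) we need only consider new factors.

Choose $v\in L$ with $C(v)\ne0$. Every irreducible factor $f$ of $C$ or of $C|_L$ satisfies $(\partial_vf)(v)=\deg f\cdot f(v)\ne0$. So $c_j$ counts exactly the new factors of multiplicity at least $j$. By Lemma 12, $C$ and $C|_L$ have the same number of new factors of each multiplicity $1,\dots,M$, and the same number of heavy factors.

*Heavy factors.* Let $p$ be heavy and $C=p^{\mu_p}h$. By Lemma 10, the order of $C|_L$ along $Z_p|_L$ is $\mu_p$. Orders are additive and cannot decrease, so $p|_L$ has order $1$ and $h|_L$ has order $0$. Hence $p|_L$ has an irreducible factor $z_p$ that occurs in it exactly once and does not divide $h|_L$. This factor is heavy, and it divides the restriction of no other irreducible factor of $C$.

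The map $p\mapsto z_p$ is therefore injective. Since the numbers of heavy factors agree, it is onto the heavy factors of $C|_L$. Now any irreducible factor of $p|_L$ is heavy, so it equals $z_{p'}$ for some $p'$, and necessarily $p'=p$. Thus $p|_L$ is proportional to $z_p$.

*Light factors.* By the previous paragraph, the light factors of $C|_L$ are exactly the irreducible factors of the restrictions of the light factors of $C$. Let $\omega(p)\ge1$ be the number of irreducible factors of $p|_L$, counted with multiplicity. Then

$$\sum_{p\text{ light in }C}\mu_p\,\omega(p)=\sum_{z\text{ light in }C|_L}\mu_z=\sum_{p\text{ light in }C}\mu_p .$$

So every $\omega(p)$ is $1$. The map $p\mapsto p|_L$ is a surjection between two sets of light factors of equal size, so it is also injective. ∎

**Proof of Theorem 3.** Take $M=1$, so that $N=4k+4$ and Lemma 12 holds in every characteristic. We ask that $\Psi_\beta$ preserve the ranks of the sets of the first two kinds above. Put $v=(\beta,\beta^2,\dots,\beta^n)\in L_\beta$.

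An irreducible polynomial $p$ over an algebraically closed field has a nonzero partial derivative. Hence $\partial_vp=\sum_i\beta^i\partial_ip$ is nonzero for all but $n$ values of $\beta$. We ask for this for each of the at most $d$ factors of $C$. In total, at most $3nN^2(kd+1)^N$ values are excluded.

As $C$ is squarefree, $c_2(C)=0$. So $c_2(C|_L)=0$, and no new factor of $C|_L$ is repeated. Also $c_1(C)=c_1(C|_L)$. By (1), each new factor of $C$ contributes at least one new factor to $C|_L$, and these contributions are disjoint. Each must therefore contribute exactly one. ∎

## 4.5 The final algorithm

We can now prove Theorem 1. Add unused variables if necessary, so that $n\ge N$.

Suppose first that $C$ is homogeneous as above. Let $\beta\in\mathbb{Q}$ preserve the factorization of $C$. Then it also preserves the factorization over $\mathbb{Q}$. Indeed, the absolutely irreducible factors of a $\mathbb{Q}$-irreducible polynomial form one Galois orbit, and $\Psi_\beta$ commutes with the Galois action.

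The algorithm has three steps.

1. For $\beta=1,\dots,3nN^2(kd+1)^N+1$, interpolate $\Psi_\beta(C)$ from its values on $\{0,\dots,d\}^N$. If it is nonzero, factor it over $\mathbb{Q}$ using [Kal85].
2. Keep the values of $\beta$ for which the squarefree part of $\Psi_\beta(C)$ has the largest degree. Among these, select one with the fewest distinct irreducible factors. Let $h_1,\dots,h_r$ be those factors. Report their degrees and multiplicities.
3. To evaluate the $i$th factor at $a\in\mathbb{Q}^n$, interpolate and factor the polynomial $C(Vy+ta)$ in the $N+1$ variables $(y,t)$, where $V=(\beta^{ij})$. Take the factor whose restriction to $t=0$ is proportional to $h_i$, and scale it so that this restriction equals $h_i$. Return its value at $(y,t)=(0,1)$.

For fixed $k$, all of this takes polynomial time. It remains to check correctness.

Let $p_1,p_2,\dots$ be the distinct irreducible factors of $C$ over $\mathbb{Q}$. They are homogeneous, so they keep their degrees whenever $\Psi_\beta(C)\ne0$. The squarefree part of $\Psi_\beta(C)$ has degree at most $\sum_i\deg p_i$, with equality exactly when the $\Psi_\beta(p_i)$ are squarefree and pairwise coprime. In that case $\Psi_\beta(C)$ has at least as many distinct factors as $C$, with equality exactly when every $\Psi_\beta(p_i)$ is irreducible. By Theorem 2, some $\beta$ in Step 1 attains both equalities. So the selected $\beta$ does, and we can number and scale the $p_i$ so that $\Psi_\beta(p_i)=h_i$.

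The form $p_i(Vy+ta)$ restricts to $h_i$ at $t=0$, so it is irreducible. It is therefore the factor chosen in Step 3, and the value returned is $p_i(a)$.

Finally, let $C$ be a general circuit with affine factors. Run the algorithm on $x_0^{d+1}C(x/x_0)$, a homogeneous $\Sigma\Pi\Sigma(k,d+1,n+1)$ circuit. Its blackbox is obtained from that of $C$, by interpolation when $x_0=0$. Its irreducible factors are $x_0$ and the homogenized factors of $C$. Discard the factor with $h_i$ proportional to $\Psi_\beta(x_0)$, and evaluate the others with $x_0=1$. ∎

# 5 Conclusion

The substitution that tests $\Sigma\Pi\Sigma(k,d,n)$ circuits for zero also factors them, once it is given a few more variables. Our analysis needs $O(k^7)$ variables in general. Do $O(k)$ suffice, as they do in the squarefree case?

Repeated factors in positive characteristic remain open. Theorem 15 fails there, because every Frobenius power of $T_1+T_2$ has top fanin two.

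It is also natural to try depth-4 circuits with factors of constant degree in each term. Here multiplicities become harder. Following a trick of Kumar [Kum20], consider $\prod_j(1+x_0^eQ_j^e)-1$, where the $Q_j$ have constant degree and are free of $x_0$. Over $\mathbb{C}$ this is such a circuit with top fanin two, and it is divisible by $x_0^{e+1}$ exactly when $\sum_jQ_j^e=0$. So an extension of Theorem 2 would also give identity tests for sums of powers with unbounded top fanin.

# A A Character Sum Estimate

We use the following standard results on étale cohomology. Cohomology is taken over $\overline{\mathbb{F}}_q$.

- **(Vanishing** [SGA4, XIV]**)** A constructible sheaf on an affine variety of dimension $m$ has no cohomology above degree $m$.
- **(Relative purity** [SGA4, XVI and XVIII]**)** Let $i:Y\to X$ be a closed immersion of smooth varieties, of codimension $e$. Let $K=\mathcal{E}\otimes\pi^*K_0$, where $\mathcal{E}$ is lisse, $K_0$ is constructible, and both $\pi$ and $\pi\circ i$ are smooth. Then the natural map $i^*K(-e)[-2e]\to i^!K$ is an isomorphism.
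- **(Traces and weights** [Del80]**)** For a lisse sheaf of weight $0$, the sum of the trace function over the rational points is the alternating sum of the Frobenius traces on the groups $H^a_c$. The eigenvalues on $H^a_c$ have modulus at most $q^{a/2}$.
- **(Betti numbers** [Kat01, Theorem 12]**)** Consider a tensor product of Kummer and Artin–Schreier sheaves attached to polynomials on an affine variety. Its total compactly supported Betti number is bounded in terms of the number of variables, and the number and degrees of those polynomials and of the defining equations.

**Proof of Lemma 11.** Let $\mathcal{F}$ be the tensor product of Kummer and Artin–Schreier sheaves on $U$ whose trace function is $F$. It is lisse, of rank one and weight $0$. Let $K$ be its extension by zero to $\mathbb{P}^m$. Let $i:\mathbb{P}(L)\to\mathbb{P}^m$ be the inclusion, which has codimension $e=n-N$. We may assume that $e\geq1$.

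We claim that $i^*K(-e)[-2e]\to i^!K$ is an isomorphism. This can be checked near each geometric point $x\in\mathbb{P}(L)$.

Let $A_x$ be the set of forms of $A$ vanishing at $x$, and let $\ell_1,\dots,\ell_r\in A_x$ be a basis of its span. On $L$, the set $A_x$ has rank at most $N-1$. By transversality, $r\le N-1$ and $\ell_1,\dots,\ell_r$ are independent on $L$.

Choose a linear form $h$ with $h(x)\ne0$, taking $h=\ell_0$ if $\ell_0(x)\ne0$. Let $\Omega$ be the neighbourhood of $x$ on which $h$ and all forms of $A\setminus A_x$ are nonzero. Define

$$\pi=(\ell_1/h,\dots,\ell_r/h):\Omega\to\mathbb{A}^r .$$

The forms $h,\ell_1,\dots,\ell_r$ are independent on $L$. So $\pi$ and its restriction to $\Omega\cap\mathbb{P}(L)$ are both smooth. Moreover, $U\cap\Omega$ is the preimage under $\pi$ of an open set. The tensor factors of $\mathcal{F}$ behave as follows.

- If $\ell\in A_x$, then $\ell/\ell_0$ is a function of $\pi$, since either $\ell_0=h$ or $\ell_0\in A_x$. Both factors attached to $\ell$ are pulled back by $\pi$.
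- If $\ell\notin A_x$, then $R_\ell(\ell_0/\ell)$ is regular on $\Omega$, so the Artin–Schreier factor is lisse on $\Omega$. For the Kummer factor, write $\ell/\ell_0=(\ell/h)(h/\ell_0)$. The first ratio is a unit on $\Omega$. The second is either $1$ or a function of $\pi$.

Hence $K|_\Omega=\mathcal{E}\otimes\pi^*K_0$ with $\mathcal{E}$ lisse, and relative purity proves the claim.

The complement of $\mathbb{P}(L)$ is covered by $e$ affine open sets of dimension $m$, whose intersections are affine. So the cohomology of $K$ on this complement vanishes in degrees $m+e$ and above. The long exact sequence for cohomology with supports in $\mathbb{P}(L)$, together with the claim, gives Frobenius-equivariant isomorphisms

$$H^{a-2e}_c(U_L,\mathcal{F})(-e)\;\cong\;H^a_c(U,\mathcal{F})\qquad\text{for all }a>m+e .$$

Apply the trace formula to the difference $\sum_{U(\mathbb{F}_q)}F-q^e\sum_{U_L(\mathbb{F}_q)}F$. The contributions with $a>m+e$ cancel. Every remaining eigenvalue, including the twist by $q^e$, has modulus at most $q^{(m+e)/2}$.

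To bound the number of these eigenvalues, embed $U$ and $U_L$ as affine varieties by adjoining the coordinates $\ell_0/\ell$ to the chart $\ell_0=1$. Katz's theorem then gives a bound depending only on $n$, $|A|$ and $M$. So the difference is $O(q^{(m+e)/2})$. Divide by $q^m$ and use $m-e=N-1$. ∎

# B Degenerate Hyperplane Sections

**Proof of Lemma 13.** Put $a=s+3$ and $b=a+2$. By hypothesis, $\rho(p)\ge a+4$.

*Step 1: if $\ell$ is degenerate, then $p|_\ell$ divides every $a\times a$ minor of $\mathrm{Hess}(p|_\ell)$.*

Write $p|_\ell=f^eh$, where $f$ is irreducible and $f\nmid h$. It suffices to show that $f^e$ divides each minor.

If $e=1$, then modulo $f$ the Hessian is $h\,\mathrm{Hess}f$ plus a matrix of rank at most two. Its rank modulo $f$ is therefore at most $s+2<a$.

If $e\ge2$, the Hessian has the form $f^{e-2}(X+fY)$, where $X,Y$ are polynomial matrices and $X$ has rank at most one. Each $a\times a$ minor is then divisible by $f^{a(e-2)+a-1}$. The exponent is at least $e$, because $a\ge3$.

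*Step 2: a pencil of hyperplanes contains at most $2b\delta$ degenerate members.*

Choose coordinates in which the pencil is spanned by $x_1,x_2$, and let $w=(x_3,\dots,x_n)$. Deleting two rows and two columns lowers rank by at most four. So the Hessian of $p$ in the variables $w$ has an $a\times a$ minor $E$ that is not divisible by $p$. Let $\delta'\ge2$ be the degree of $p$ in $w$. Then $E$ has degree at most $a\delta'$ in $w$, and total degree at most $a\delta$.

Substitute $x_1=1$, $x_2=t$ and $w=w_0+uw_1$, with $w_0,w_1$ general. Then $p$ and $E$ become polynomials $P(t,u)$ and $Q(t,u)$ that are coprime in $\mathbb{F}(t)[u]$, with $\deg_uP=\delta'$. Form their Sylvester matrix in $u$, with formal degrees $\delta'$ and $a\delta'$. Its determinant is a nonzero polynomial in $t$ of degree at most $2a\delta\delta'$.

Suppose that $x_2-t_0x_1$ is degenerate and that $P(t_0,u)$ still has degree $\delta'$. By Step 1, $P(t_0,u)$ divides $Q(t_0,u)$. So the Sylvester matrix has corank at least $\delta'$ at $t_0$, and its determinant vanishes there to order at least $\delta'$. There are at most $2a\delta$ such values $t_0$. The degree of $P$ drops at no more than $\delta$ values, and the pencil has one further member, $x_1$. The total is at most $(2a+2)\delta\le2b\delta$.

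*Step 3: passing to a plane curve.*

Now let $E$ be a $b\times b$ minor of the full Hessian that is not divisible by $p$. We claim that $E\in\langle p,\ell\rangle$ for every degenerate $\ell$. The ideal of $b\times b$ minors does not depend on the coordinates, so we may check this for all such minors when $\ell=x_1$. Expanding along the first row and column, where they occur, shows that each lies in the ideal of $a\times a$ minors avoiding that row and column. Step 1 then gives the claim.

Take any $\nu$ degenerate hyperplanes, and restrict to a general projective plane. By Bertini's theorem, $p$ defines an irreducible curve $\Gamma$ of degree $\delta$, on which $E$ does not vanish identically. The hyperplanes become $\nu$ distinct lines. Lines are concurrent only if the corresponding hyperplanes lie in one pencil.

Let $P$ range over the points of $\Gamma$ where $E$ vanishes. By the claim, these include all points of $\Gamma$ on our lines. Let $m_P$ be the multiplicity of $\Gamma$ at $P$, and let $s_P$ be the number of our lines through $P$. Step 2, Bézout's theorem, and the bound $\sum_Pm_P(m_P-1)\le\delta^2$ for irreducible plane curves give

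$$s_P\le2b\delta,\qquad\sum_Pm_P\le b\delta^2,\qquad\sum_Pm_P^2\le2b\delta^2 .$$

Consider a branch of $\Gamma$ at $P$. Every line through $P$ except one, the tangent, vanishes on the branch to order equal to the multiplicity of the branch. If the tangent is one of our lines, then its order on the branch is at most that of $E$, since $E\in\langle p,\ell\rangle$. The orders of $E$ on all branches sum to at most $b\delta^2$. Each line meets $\Gamma$ with total multiplicity $\delta$, so

$$\nu\delta\le\sum_Pm_Ps_P+b\delta^2.\tag{2}$$

*Step 4: counting incidences.*

Let $\sigma\ge2$. Sum the bound of Fact 9 over dyadic ranges of $s_P$ between $\sigma$ and $2b\delta$. For an absolute constant $c\ge1$, this gives

$$\sum_{s_P>\sigma}s_P^2\le c\,(\nu^2/\sigma+\nu b\delta).$$

Take $\sigma=\lceil64cb\rceil$, and suppose that $\nu\ge4\sigma b\delta$. The right side is then at most $2c\nu^2/\sigma$. By Cauchy–Schwarz,

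$$\sum_{s_P>\sigma}m_Ps_P\le\big(2b\delta^2\cdot2c\nu^2/\sigma\big)^{1/2}\le\nu\delta/4 .$$

The rest of the right side of (2) is at most $(\sigma+1)b\delta^2\le\nu\delta/2$. So (2) gives $\nu\delta\le\frac34\nu\delta$, a contradiction. Hence $\nu<4\sigma b\delta=O(b^2\delta)$. Since $b=s+5$, the lemma follows. ∎

# References

[BD10] A. Bostan, P. Dumas. Wronskians and linear independence. *Amer. Math. Monthly*, 2010.

[BDS25] C. S. Bhargav, P. Dwivedi, N. Saxena. A primer on the closure of algebraic complexity classes under factoring. arXiv:2506.19604.

[BKR+25] S. Bhattacharjee, M. Kumar, V. Ramanathan, R. Saptharishi, S. Saraf. Deterministic factorization of constant-depth algebraic circuits in subexponential time. arXiv:2504.08063.

[BKR+26] S. Bhattacharjee, M. Kumar, S. S. Rai, V. Ramanathan, R. Saptharishi, S. Saraf. Deterministic factorization of constant depth circuits from whitebox PIT. arXiv:2611.09035.

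[BKRS26] S. Bhattacharjee, R. Kothary, S. S. Rai, S. Saraf. Deterministic algorithms for low individual degree factors of sparse polynomials. arXiv:2606.27293.

[Bog05] A. Bogdanov. Pseudorandom generators for low degree polynomials. *STOC*, 2005.

[BSV20] V. Bhargava, S. Saraf, I. Volkovich. Deterministic factorization of sparse polynomials with bounded individual degree. *J. ACM*, 2020.

[CS26] A. Chuyoon, A. Shpilka. On factorization of sparse polynomials of bounded individual degree. arXiv:2603.07589.

[DDS21] P. Dutta, P. Dwivedi, N. Saxena. Deterministic identity testing paradigms for bounded top-fanin depth-4 circuits. *CCC*, 2021.

[Del80] P. Deligne. La conjecture de Weil II. *Publ. Math. IHÉS*, 1980.

[DST24] P. Dutta, A. Sinhababu, T. Thierauf. Derandomizing multivariate polynomial factoring for low degree factors. *RANDOM*, 2024.

[FS15] M. Forbes, A. Shpilka. Challenges in polynomial factorization. *SIGACT News*, 2015.

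[GH79] P. Griffiths, J. Harris. Algebraic geometry and local differential geometry. *Ann. Sci. ENS*, 1979.

[GR08] A. Gabizon, R. Raz. Deterministic extractors for affine sources over large fields. *Combinatorica*, 2008.

[HL73] H. Hamm, Lê D. T. Un théorème de Zariski du type de Lefschetz. *Ann. Sci. ENS*, 1973.

[Kal85] E. Kaltofen. Polynomial-time reductions from multivariate to bi- and univariate integral polynomial factorization. *SIAM J. Comput.*, 1985.

[Kal89] E. Kaltofen. Factorization of polynomials given by straight-line programs. *Randomness and Computation*, 1989.

[Kat01] N. Katz. Sums of Betti numbers in arbitrary characteristic. *Finite Fields Appl.*, 2001.

[KPT15] P. Koiran, N. Portier, S. Tavenas. A Wronskian approach to the real τ-conjecture. *J. Symbolic Comput.*, 2015.

[KRS24] M. Kumar, V. Ramanathan, R. Saptharishi. Deterministic algorithms for low degree factors of constant depth circuits. *SODA*, 2024.

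[KS07] N. Kayal, N. Saxena. Polynomial identity testing for depth 3 circuits. *Comput. Complexity*, 2007.

[KS11] Z. Karnin, A. Shpilka. Black box polynomial identity testing of generalized depth-3 arithmetic circuits with bounded top fan-in. *Combinatorica*, 2011.

[KSS15] S. Kopparty, S. Saraf, A. Shpilka. Equivalence of polynomial identity testing and polynomial factorization. *Comput. Complexity*, 2015.

[KT90] E. Kaltofen, B. Trager. Computing with polynomials given by black boxes for their evaluations. *J. Symbolic Comput.*, 1990.

[Kum20] M. Kumar. On the power of border of depth-3 arithmetic circuits. *ACM Trans. Comput. Theory*, 2020.

[LLL82] A. Lenstra, H. Lenstra, L. Lovász. Factoring polynomials with rational coefficients. *Math. Ann.*, 1982.

[LW54] S. Lang, A. Weil. Number of points of varieties in finite fields. *Amer. J. Math.*, 1954.

[PY08] J. V. Pereira, S. Yuzvinsky. Completely reducible hypersurfaces in a pencil. *Adv. Math.*, 2008.

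[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier. *Théorie des topos et cohomologie étale des schémas*, tome 3. Springer, 1973.

[SS11] N. Saxena, C. Seshadhri. Blackbox identity testing for bounded top fanin depth-3 circuits: the field doesn't matter. *STOC*, 2011. arXiv:1011.3234.

[SS13] N. Saxena, C. Seshadhri. From Sylvester–Gallai configurations to rank bounds: improved blackbox identity test for depth-3 circuits. *J. ACM*, 2013.

[SV10] A. Shpilka, I. Volkovich. On the relation between polynomial identity testing and finding variable disjoint factors. *ICALP*, 2010.

[Tót15] C. Tóth. The Szemerédi–Trotter theorem in the complex plane. *Combinatorica*, 2015.

[Zah15] J. Zahl. A Szemerédi–Trotter type theorem in $\mathbb{R}^4$. *Discrete Comput. Geom.*, 2015.
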